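\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{notation}{Notation}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cG}{\mathcal G}
\newcommand{\hG}{\widehat G}
\newcommand{\hZ}{\widehat{\mathbb Z}}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title{Centrality by a $p$-adic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 20H05; Secondary 22E40}


\begin{abstract}
Raghunathan's theorem, that the congruence subgroup kernel of an
isotropic group of higher rank is central, is deduced from one limit
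computation. The proof needs no reduction to small subgroups, no
reciprocity law and no theorem on primes in progressions.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to prove the following theorem of
Raghunathan (\cite{R1}, \cite{R2}) by a short argument which treats
all the groups together. The terms are explained in Sections 2 and 3.

\begin{theorem}\label{main}
Let $G$ be a connected, simply connected, $\Q$-simple linear algebraic
group over $\Q$, of $\Q$-rank at least one and $\R$-rank at least two.
Then its congruence subgroup kernel $C$ lies in the centre of the
arithmetic completion $\hG$ of $G(\Q)$.
\end{theorem}

The new ingredient is a commutation relation in $\hG$. Let $P$ be a
maximal proper parabolic $\Q$-subgroup, $U$ its unipotent radical and
$U^-$ the opposite group. For all primes $p$ and $q$, the groups
$U(\Q_p)$ and $U^-(\Q_q)$ lift canonically to $\hG$. A cocharacter
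defining $P$ grades the Lie algebra of $G$; let $\tau$ be the
projection to the piece of highest degree.

\begin{theorem}\label{relation}
Suppose that $t\in P(\Q)$ has a positive power in $G(\Z)$, and that
$v\in U^-(\Q)$ satisfies $vtv^{-1}\in P$. Let $p\neq q$ be primes, and
let $v_q$ denote $v$ regarded as an element of $U^-(\Q_q)$. Then $v_q$
commutes in $\hG$ with the element $\exp\tau(\log_p t)$ of $U(\Q_p)$.
\end{theorem}

The idea is that highly divisible powers of $t$ tend to $1$ in $\hG$.
Conjugation by the cocharacter magnifies their unipotent parts at $p$
and does not change their Levi parts. They can therefore be made to
converge to $\exp\tau(\log_p t)$ instead. We do the same with
$vtv^{-1}$ and compare the two limits.

Sections 2 and 3 collect standard facts. We prove Theorem
\ref{relation} in Section 4 and deduce Theorem \ref{main} in Section
5. The hypothesis on the real rank enters only through Lemma
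\ref{rank}, which supplies the element $t$.

\begin{remark}
For $SL_n$ and $Sp_{2n}$ the theorem goes back to \cite{BMS} and
\cite{Ser}. Raghunathan treated $\Q$-rank at least two in \cite{R1}.
He treated $\Q$-rank one in \cite{R2}, by a reduction to $SL_2$ and
$SU(2,1)$, where Artin reciprocity is used.

Venkataramana \cite{V1} found a simpler proof. It consists of two
different arguments, according as the integral points of a Levi
subgroup form a virtually abelian group or not; the same division
occurs in \cite{V2}. The first argument uses Dirichlet's theorem on
primes, the Jacobson--Morozov theorem, theorems of Chevalley and
Sansuc, and centrality over semi-local rings. The second uses the
congruence kernel of the Levi subgroup and strong approximation in its
semi-simple part. We need neither this division nor any of these
tools. Apart from basic structure theory, we quote only the results
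(A), (B), (C) of Section \ref{quoted}, none of which involves higher
rank.
\end{remark}

\begin{remark}
The plan of deducing centrality from the commutation of lifts at
different primes is not new. It is attributed to \cite{R1} in
\cite{V1}, and Prasad and Rapinchuk prove a general criterion of this
kind \cite[Theorem A]{PR2}. Section \ref{end} is a short direct
substitute for that criterion; it uses the open set $U^-P$ in the
manner of the semi-local argument of \cite{V1}.

The work closest to ours is \cite[Examples 4.6 and 4.7]{PR2}, where
the criterion is verified for $SL_n$ and $SL_2$. (A short proof for
general isotropic groups is announced in the report \cite{Banff}.) For
$SL_2$, Prasad and Rapinchuk combine a matrix identity with high
powers of a unit of infinite order. Theorem \ref{relation} can be seen
as a form of their idea which needs no matrix identity, and so applies
to every $G$. Integral points in the intersection of two parabolic
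subgroups are a familiar tool in the subject (see for example
\cite{V2}). Producing a unipotent element by magnifying elements near
the identity is familiar from the work of Margulis and Ratner on
unipotent flows.
\end{remark}

\begin{remark}
We prove centrality only. A central $C$ is known to be finite, and it
is computed in \cite{PR1}.
\end{remark}

\section{Generalities}

\subsection{The Congruence Subgroup Kernel}

Throughout, $G$ is as in Theorem \ref{main} and $\fg$ is its Lie
algebra. We have $G=R_{K/\Q}(\cG)$, where $\cG$ is an isotropic,
absolutely almost simple, simply connected group over a number field
$K$. Fix a $\Q$-embedding $G\subset SL_N$. For a $\Q$-subgroup $H$ put
$H(\Z)=H\cap SL_N(\Z)$, and let $H(m\Z)$ be the kernel of reduction
modulo $m$ on $H(\Z)$. Let $\A_f$ be the ring of finite adeles of
$\Q$.

The subgroups of finite index in $G(\Z)$ form a base at $1$ for the
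\emph{arithmetic topology} on $G(\Q)$, and the groups $G(m\Z)$ form a
base at $1$ for the \emph{congruence topology}. The completion in the
first topology is $\hG$. The completion in the second is $G(\A_f)$, by
(A) below. The identity map of $G(\Q)$ extends to a continuous
homomorphism
\[ \pi:\hG\ra G(\A_f), \]
and $C$ is by definition its kernel.

\begin{notation}
We write ${}^g(x)=gxg^{-1}$.
\end{notation}

\subsection{Results quoted}\label{quoted}

\begin{itemize}
\item[(A)] \emph{Strong approximation} \cite[Theorem 7.12]{PlR}. The
group $G(\Q)$ is dense in $G(\A_f)$. In particular it is dense in
$G(\Q_p)\times G(\Q_q)$ for $p\neq q$.

\item[(B)] \emph{Simplicity}. Every proper normal subgroup of $G(\Q)$
lies in the finite centre of $G$. This is the theorem of Tits
\cite{Tits} together with the solution of the Kneser--Tits problem
over number fields \cite{Gille}. It is used in \cite{V1} as well.

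\item[(C)] \emph{The compactness criterion} \cite[Theorem 4.12]{PlR}.
If $M$ is a connected reductive $\Q$-anisotropic group, then
$M(\R)/M(\Z)$ is compact.
\end{itemize}

\subsection{Unipotent subgroups}\label{lifts}

Let $H\subset G$ be a unipotent $\Q$-subgroup, and let $\Gamma$ be a
normal subgroup of finite index $e$ in $G(\Z)$. The polynomial map
$u\mapsto\exp(e^{-1}\log u)$ takes some $H(m\Z)$ into $H(\Z)$. Then
$H(m\Z)$ consists of $e$-th powers of elements of $G(\Z)$, and so lies
in $\Gamma$. Thus the two topologies agree on $H(\Q)$. Moreover
$H(\Q)$ is dense in $H(\A_f)$, because $\exp:\Lie H\ra H$ is an
isomorphism of varieties. It follows that
\begin{quote}
\emph{$\pi$ restricts to an isomorphism of topological groups from the
closure of $H(\Q)$ in $\hG$ onto $H(\A_f)$.}
\end{quote}
By means of this isomorphism we regard $H(\A_f)$ and its subgroups
$H(\Q_p)$ as subgroups of $\hG$. Convergence in $H(\A_f)$ then implies
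convergence in $\hG$. If $b\in G(\Q)$ normalises $H$, then it
normalises the closure of $H(\Q)$; applying $\pi$, we see that it acts
on $H(\A_f)\subset\hG$ in the usual way.

For $u\in H(\Q)$ let $u_p\in H(\Q_p)\subset\hG$ be its component at
$p$. The $u_p$ commute with one another, and $u$ is the convergent
product $\prod_p u_p$.

\subsection{Logarithms}

Call $t\in G(\Q)$ \emph{virtually integral} if a positive power of $t$
lies in $G(\Z)$. Since $G(\Q)$ commensurates $G(\Z)$, this property is
invariant under conjugation in $G(\Q)$. Every subgroup of finite index
in $G(\Z)$ contains a positive power of such a $t$. Hence, for
integers $n_k$,
\begin{equation}\label{powers}
n_k\ra 0 \text{ in } \hZ \quad\Longrightarrow\quad
t^{n_k}\ra 1 \text{ in } \hG .
\end{equation}

Fix a prime $p$. The exponential series converges on the union of the
$GL_N(\Q_p)$-conjugates of $p^2M_N(\Z_p)$. This open set contains all
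nilpotent matrices, and on it $\exp$ is continuous and commutes with
conjugation. For $t$ virtually integral, choose $m\geq1$ with
$t^m\in G(p^2\Z)$ and put
\[ \log_p t=m^{-1}\log(t^m)\in\fg(\Q_p). \]
This does not depend on $m$. We have $t^n=\exp(n\log_p t)$ in
$G(\Q_p)$ whenever $m$ divides $n$, and
$\log_p{}^g(t)=\Ad(g)\log_p t$ for $g\in G(\Q)$.

\begin{lemma}\label{span}
Let $t$ be virtually integral of infinite order, and let $T=\log_p t$.
The vectors $\Ad(h)T$, with $h\in G(\Q_p)$, span $\fg(\Q_p)$ over
$\Q_p$.
\end{lemma}

\begin{proof}
The span is an ideal containing $T$. The simple ideals of $\fg(\Q_p)$
are the Lie algebras of the factors of
$G(\Q_p)=\prod_{\fp\mid p}\cG(K_\fp)$. Since $G(\Q)=\cG(K)$ embeds in
each factor, $t$ has infinite order in each factor. So $T$ has a
non-zero component in every simple ideal.
\end{proof}

\section{Isotropic Groups}

For the structure theory used in this section see \cite{BT} and
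\cite[Chapters 13 and 15]{Sp}.

\begin{notation}
Fix a maximal proper parabolic $\Q$-subgroup $P$ of $G$ and a
$\Q$-cocharacter $\lambda:\mathbb G_m\ra G$ defining it. Thus
\[ \fg=\bigoplus_{i\leq d}\fg_i,\qquad
\Lie P=\bigoplus_{i\geq0}\fg_i, \]
where $\lambda(a)$ acts on $\fg_i$ by $a^i$, and $d\geq1$ is the
largest degree which occurs. We have $P=U\rtimes L$, where $L$ is the
centraliser of $\lambda$ and $\Lie U=\bigoplus_{i>0}\fg_i$. Let $U^-$
be the unipotent group with Lie algebra $\bigoplus_{i<0}\fg_i$.

The space $\fg_d$ is an abelian ideal of $\Lie P$. So $V=\exp\fg_d$ is
a non-trivial vector group, contained in $U$ and normal in $P$. Let
$\tau:\fg\ra\fg_d$ be the projection. For $v\in U^-$ the operator
$\Ad(v)-1$ lowers degrees, and therefore
\begin{equation}\label{top}
\tau\circ\Ad(v)=\tau .
\end{equation}

Multiplication is a $\Q$-isomorphism of $U^-\times P$ onto a Zariski
open subset $U^-P$ of $G$. Hence the two factors of a rational point
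of $U^-P$ are rational, and they depend continuously on the point in
each $p$-adic topology.
\end{notation}

\begin{lemma}\label{rank}
For every $g\in G(\Q)$ there is an element $t\in P(\Z)$ of infinite
order with ${}^g(t)\in P$.
\end{lemma}

\begin{proof}
The intersection of the parabolic $\Q$-subgroups $P$ and $g^{-1}Pg$
contains the centraliser $Z(S)$ of a maximal $\Q$-split torus $S$
\cite[4.18]{BT}. For each root $\alpha$ of $S$, each of the two
subgroups contains at least one of the root groups $U_\alpha$,
$U_{-\alpha}$.

If $\dim S\geq2$, then $P$ is not minimal, so it contains both
$U_\alpha$ and $U_{-\alpha}$ for some $\alpha$. One of these lies in
$g^{-1}Pg$. Take for $t$ a non-trivial integral point of it.

If $\dim S=1$, write $Z(S)$ as an almost direct product $SM$, with $M$
connected, reductive and $\Q$-anisotropic. The group $Z(S)$ contains a
maximal $\R$-split torus of $G$, which has dimension at least two.
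Hence $M(\R)$ is not compact, and $M(\Z)$ is infinite by (C). Take for
$t$ a non-trivial element of the torsion-free group $M(3\Z)$.
\end{proof}

\section{A Limit in the Arithmetic Completion}

\begin{notation}
Fix a prime $p$, and for $k\geq1$ put
\[ a_k=p^{k!},\qquad s_k=\lambda(a_k)^{-1}\in G(\Q),\qquad
n_k=a_k^d(1-a_k). \]
Then $a_k\ra0$ in $\Z_p$ and, by Euler's theorem, $a_k\ra1$ in
$\prod_{\ell\neq p}\Z_\ell^\times$. Consequently $n_k\ra0$ in $\hZ$.
\end{notation}

\begin{lemma}\label{limit}
If $t\in P(\Q)$ is virtually integral, then the sequence
$x_k={}^{s_k}(t^{n_k})$ converges in $\hG$ to the element
$x=\exp\tau(\log_p t)$ of $V(\Q_p)$.
\end{lemma}

\begin{proof}
We first show that $x_k\ra x$ in $G(\A_f)$. In the adeles away from
$p$, both $s_k$ and $t^{n_k}$ tend to $1$, and hence so does $x_k$. At
$p$, write $\log_p t=\sum_{i\leq d}T_i$ with $T_i\in\fg_i(\Q_p)$. For
large $k$ we have, in $G(\Q_p)$,
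\[ x_k=\exp\big(n_k\Ad(s_k)\log_p t\big)
=\exp\Big((1-a_k)\sum_{i\leq d}a_k^{d-i}T_i\Big), \]
and this tends to $\exp T_d=x$.

Let $l\in L(\Q)$ be the image of $t$ under the projection $P\ra L$.
The projection is continuous on adelic points, so it takes a
congruence subgroup of $P(\Z)$ into $L(\Z)$. Thus $l$ is virtually
integral, and $l^{n_k}\ra1$ in $\hG$ by \eqref{powers}. Since $s_k$ is
central in $L$, we have
\[ x_k=u_k\,l^{n_k}\quad\text{with } u_k\in U(\Q). \]
The first paragraph now gives $u_k\ra x$ in $U(\A_f)$. By Section
\ref{lifts}, $u_k\ra x$ in $\hG$. Therefore $x_k\ra x$ in $\hG$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{relation}]
Put $t'={}^v(t)$ and $x=\exp\tau(\log_p t)$. By \eqref{top} we have
$\tau(\log_p t')=\tau(\log_p t)$. So Lemma \ref{limit} applies to $t$
and to $t'$, with the same limit $x$.

Write $v=\exp Y$, where $Y=\sum_{i>0}Y_i$ and $Y_i\in\fg_{-i}(\Q)$.
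Let $\varepsilon=\lim a_k\in\hZ$; its component is $0$ at $p$ and $1$
at every other prime. In $U^-(\A_f)$, and hence in $\hG$,
\[ {}^{s_k}(v)=\exp\Big(\sum_{i>0}a_k^iY_i\Big)\ra
y:=\exp(\varepsilon Y). \]
Passing to the limit in the identity
\[ {}^{s_k}(v)\;{}^{s_k}(t^{n_k})
={}^{s_k}\big((t')^{n_k}\big)\;{}^{s_k}(v), \]
we get $yx=xy$ in $\hG$. Finally, let $m_j$ be integers converging in
$\hZ$ to the element which is $1$ at $q$ and $0$ elsewhere. Then
$y^{m_j}=\exp(m_j\varepsilon Y)\ra v_q$, so $v_q$ commutes with $x$.
\end{proof}

\begin{remark}
As an illustration, let $\cG=SL_2$, let
$\lambda(a)=\mathrm{diag}(a,a^{-1})$, and let $\eta$ be a unit of
infinite order in the ring of integers of $K$. One may take
\[ v=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad
t=\begin{pmatrix}\eta&\eta-\eta^{-1}\\0&\eta^{-1}\end{pmatrix}. \]
The diagonal part of $x_k$ is $\mathrm{diag}(\eta,\eta^{-1})^{n_k}$,
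which tends to $1$ in $\hG$. Its upper right entry is
$(\eta^{n_k}-\eta^{-n_k})/a_k^2$, which tends to $2\log_p\eta$ at $p$
and to $0$ away from $p$.
\end{remark}

\section{Proof of Centrality}

\subsection{Commuting subgroups}

Theorem \ref{relation} gives one element of $V(\Q_p)$ commuting with
$v_q$. We get all the others by moving $t$ at the prime $p$ while
keeping it almost fixed at $q$.

\begin{proposition}\label{commute}
Let $v\in U^-(\Q)$, and let $p\neq q$ be primes. Then $v_q$
centralises $V(\Q_p)$ in $\hG$.
\end{proposition}

\begin{proof}
Let $W$ be the set of $X\in\fg_d(\Q_p)$ such that $\exp X$ commutes
with $v_q$. It is a closed additive subgroup, and hence a
$\Z_p$-module. By Lemma \ref{rank}, choose $t\in P(\Z)$ of infinite
order with ${}^v(t)\in P$, and put $T=\log_p t$. We claim that
\begin{equation}\label{claim}
\tau(\Ad(h)T)\in W\quad\text{for all } h\in G(\Q_p).
\end{equation}

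By (A) there are $g_j\in G(\Q)$ tending to $h$ in $G(\Q_p)$ and to $1$
in $G(\Q_q)$. The $q$-adic limits of $g_j$ and $g_jv^{-1}$ lie in the
open set $U^-P$. So for large $j$ we may write
\[ g_j=u_jb_j,\qquad g_jv^{-1}=u_j'b_j' \]
with $u_j,u_j'\in U^-(\Q)$ and $b_j,b_j'\in P(\Q)$. In the $q$-adic
topology, $u_j\ra1$ and $u_j'\ra v^{-1}$. Put
\[ w_j=(u_j')^{-1}u_j=b_j'\,v\,b_j^{-1}\in U^-(\Q),\qquad
t_j={}^{b_j}(t)\in P(\Q). \]
Then $t_j$ is virtually integral and
${}^{w_j}(t_j)={}^{b_j'v}(t)\in P$. By \eqref{top},
\[ \tau(\log_p t_j)=\tau(\Ad(b_j)T)=\tau(\Ad(g_j)T). \]
Theorem \ref{relation} now says that $(w_j)_q$ commutes with
$\exp\tau(\Ad(g_j)T)$. The first of these elements tends to $v_q$ in
$U^-(\Q_q)$, and the second tends to $\exp\tau(\Ad(h)T)$ in $V(\Q_p)$.
This proves \eqref{claim}.

Replacing $h$ by $\lambda(p)^{-r}h$ multiplies $\tau(\Ad(h)T)$ by
$p^{-rd}$. Hence $W$ contains the $\Q_p$-span of the vectors in
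\eqref{claim}. By Lemma \ref{span}, this span is
$\tau(\fg(\Q_p))=\fg_d(\Q_p)$.
\end{proof}

Since $v=\prod_q v_q$, the proposition shows that, in $\hG$,
\begin{equation}\label{local}
{}^v(x)={}^{v_p}(x)\quad\text{for all } v\in U^-(\Q)
\text{ and } x\in V(\Q_p).
\end{equation}

\subsection{Proof of Theorem \ref{main}}\label{end}

Let $c\in C$, and let $(g_j)$ be a net in $G(\Q)$ converging to $c$ in
$\hG$. Fix a prime $p$ and an element $x\in V(\Q_p)$. Since
$\pi(c)=1$, we have $g_j\ra1$ in $G(\Q_p)$. So eventually
$g_j=u_jb_j$, where $u_j\in U^-(\Q)$ and $b_j\in P(\Q)$ both tend to
$1$ in the $p$-adic topology.

As $P$ normalises $V$, the elements $x_j={}^{b_j}(x)$ lie in $V(\Q_p)$
and tend to $x$. Also $(u_j)_p\ra1$ in $U^-(\Q_p)$. By Section
\ref{lifts} both limits hold in $\hG$, and \eqref{local} gives
\[ {}^c(x)=\lim{}^{g_j}(x)=\lim{}^{u_j}(x_j)
=\lim{}^{(u_j)_p}(x_j)=x. \]

Thus $C$ centralises $V(\Q_p)$ for every $p$. Each element of $V(\Q)$
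is the product of its components, so $C$ centralises $V(\Q)$. The
centraliser of $C$ in $G(\Q)$ is therefore infinite. It is normal in
$G(\Q)$, because $C$ is normal in $\hG$. By (B) it is the whole of
$G(\Q)$. Since $G(\Q)$ is dense in $\hG$, the group $C$ is central.
\qed

\end{document}
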